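\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\sph}{\mathbb{S}}
\newcommand{\SO}{\mathsf{SO}}
\newcommand{\SU}{\mathsf{SU}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\Hh}{\mathsf{H}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\W}{\mathsf{W}}
\newcommand{\A}{\mathsf{A}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\Ss}{\mathsf{S}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\Isom}{\operatorname{Isom}}
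\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Fixed point homogeneous manifolds up to dimension six]{Nonnegatively curved fixed point homogeneous manifolds up to dimension six}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, up to equivariant diffeomorphism and for every fundamental group, which closed fixed-point homogeneous manifolds of dimension at most six carry an invariant metric of nonnegative sectional curvature. They are the linear quotients of products of spheres and Euclidean spaces, together with one family built from $\sph^2$-bundles over nonnegatively curved $4$-manifolds. The main geometric step holds in all dimensions: for a circle action, both cores of the double disk bundle decomposition can be taken to be nonnegatively curved. We also extend the Grove--Wilking classification of circle actions on nonnegatively curved $4$-manifolds to finite fundamental groups.
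\end{abstract}

\maketitle

\section{Introduction}

Closed manifolds of nonnegative sectional curvature are classified only in dimensions two and three. In higher dimensions one can make progress by assuming that there are many isometries. We consider an effective isometric action of a compact Lie group $\G$ on a closed connected manifold $M$ which is \emph{fixed-point homogeneous}: $\G$ is transitive on the normal spheres of some component of its fixed-point set. For a circle, this says that some component has codimension two.

Grove and Searle \cite{GS} classified these actions in positive curvature. In nonnegative curvature, Galaz-Garc\'ia \cite{GG} gave an equivariant classification in dimension $3$ and identified the manifolds of dimension $4$ up to coverings. The equivariant classification of simply-connected $4$-manifolds follows from \cite{GG,GK}. Galaz-Garc\'ia and Spindeler \cite{GGS} found the diffeomorphism types in the simply-connected case in dimension $5$. Spindeler \cite{Sp1,Sp2} then proved that, in any dimension, $M$ is the union of disk bundles over a fixed-point component and over a second closed submanifold $N$. The classifications in dimension $6$ that have been derived from his theorem assume the action of a torus of rank at least three \cite{Wie,ES}.

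A difficulty in using this decomposition is that $N$, unlike the fixed-point set, need not be totally geodesic. Our first result shows that it inherits the curvature bound nevertheless. We write $\sph(\eta)$ for the unit sphere, or sphere bundle, of $\eta$.

\begin{thmA}
Let $M$ be a closed nonnegatively curved manifold with a fixed-point homogeneous isometric $\Ss^1$-action. There is a closed invariant submanifold $N\subset M$, with normal bundle $\xi$, such that the following hold.
\begin{itemize}
\item[(1)] The circle acts freely on $\sph(\xi)$, and $M$ is equivariantly diffeomorphic to the diagonal quotient $\sph(\xi\oplus\CC)/\Ss^1$, with the action induced by rotating $\CC$.
\item[(2)] The second fundamental form of $N$ satisfies $\II(X,\cdot)=0$ whenever $X\in TN$ is perpendicular to the orbit. Every plane tangent to $N$ has the same curvature in $N$ as in $M$. In particular, $N$ is nonnegatively curved.
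\end{itemize}
\end{thmA}

Part (1) is Spindeler's decomposition, written in the manner of a symplectic cut \cite{Le}. The new assertion is (2).

Now let $\dim M\leq 6$. After passing to a subgroup, as in \cite{GS,GG}, we may and will assume that $\G$ and its normal representation $V$ are
\[
(\SO(m),\RR^m)\ \text{ with } 2\leq m\leq 6,\qquad (\SU(2),\mathbb H)\qquad\text{or}\qquad(\SU(3),\CC^3).
\]
Let $\W$ be the group of linear isometries of $V$ that commute with $\G$. A \emph{linear model} is a closed $\G$-manifold
\[
\bigl(\RR^l\times Z\times \sph(U\oplus V)\bigr)/\Lambda .
\]
Here $l\geq0$, $Z$ is a point or a product of unit spheres, $U\neq0$ is a Euclidean vector space, and $\Lambda$ is a closed subgroup of $\Isom(\RR^l)\times\Isom(Z)\times\mathsf O(U)\times\W$ acting freely. The group $\G$ acts on $V$ only.

\begin{thmB}
Let $M$ be a closed connected manifold of dimension $n\leq 6$ with a smooth fixed-point homogeneous $\G$-action. Then $M$ admits an invariant metric of nonnegative curvature if and only if it is equivariantly diffeomorphic to one of the following.
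\begin{itemize}
\item[(1)] A linear model.
\item[(2)] For $n=6$ and $\G=\Ss^1$, a quotient $\sph(\xi\oplus\CC)/\Ss^1$. Here $\xi$ is an equivariant real line bundle over a closed nonnegatively curved $5$-manifold with an isometric circle action, and the action on $\sph(\xi)$ is free.
\end{itemize}
\end{thmB}

Up to a double cover, the manifolds in (2) are $\sph^2$-bundles over nonnegatively curved $4$-manifolds. They include $X\times\sph^2$ for every such $4$-manifold $X$, so they cannot be listed without classifying nonnegatively curved $4$-manifolds. For simply-connected $M$ the linear models take a simple form.

\begin{cor}\label{C:sc}
Let $M$ be a closed simply-connected nonnegatively curved fixed-point homogeneous $\G$-manifold of dimension $n=5$ or $6$ which is not in family \textup{(2)}. Then $M$ is equivariantly diffeomorphic to the quotient, by a free linear action of a possibly trivial torus, of one of
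\[
\begin{cases}
\sph^5,\quad \sph^3\times\sph^2,\quad \sph^3\times\sph^3, & n=5;\\
\sph^6,\quad\sph^7,\quad\sph^3\times\sph^3,\quad\sph^3\times\sph^4,\quad\sph^3\times\sph^5,\quad\sph^3\times\sph^3\times\sph^3, & n=6,
\end{cases}
\]
with $\G$ acting linearly on one factor.
\end{cor}

When $n=6$, the submanifold $N$ may be a $4$-manifold whose circle action has only isolated fixed points. Theorem A makes the work of Grove and Wilking \cite{GW} applicable to it. To allow $\pi_1(M)\neq1$ we need the following extension of their classification.

\begin{thmC}
Let $\Ss^1\times\Gamma$ act isometrically on a closed simply-connected nonnegatively curved $4$-manifold $N$, where the circle acts nontrivially and the finite group $\Gamma$ acts freely. Then $N$ is equivariantly diffeomorphic to $Z/\T$, where $Z$ is $\sph^4$, $\sph^5$ or $\sph^3\times\sph^3$, the torus $\T$ acts freely and linearly, and the action is induced by isometries of $Z$ normalizing $\T$.
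\end{thmC}

This describes every isometric circle action on a closed nonnegatively curved $4$-manifold with finite fundamental group. The case $\Gamma=1$ is contained in \cite{GW,GK}, and \cite{GW} also treats $\RP^4$ in positive curvature.

Section 2 collects the tools. Theorems A, B and C are proved in Sections 3, 4 and 5, respectively. We do not decide when two linear models are equivalent. In dimensions above six we obtain only the necessary condition of Theorem A (cf.\ Subsection~\ref{S:ex}).

\section{Setup and tools}

\subsection{Fixed-point homogeneous manifolds}
Let $M$ be a closed nonnegatively curved fixed-point homogeneous $\G$-manifold, with principal isotropy group $\Hh$. We denote by $F$ the union of \emph{all} fixed-point components on whose normal spheres $\G$ is transitive. Throughout, $\K$ is a compact group of isometries commuting with $\G$.

\begin{thm}[Spindeler; Searle, Yang]\label{T:Sp}
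There is a closed $(\G\times\K)$-invariant submanifold $N'\subset M\setminus F$ such that $M$ is $(\G\times\K)$-equivariantly diffeomorphic to the union $D(F)\cup D(N')$ of the normal disk bundles along their boundaries. If $F$ is disconnected, then it has two components, $M/\G$ is isometric to the product of either one with an interval, and $N'$ is the middle hypersurface.
\end{thm}

For connected $F$ this is \cite[Theorem 0.2]{Sp1}; the equivariance under isometries preserving $F$ is stated in \cite[Section 2]{ES}. The disconnected case is the Double Soul Theorem \cite{SY} (cf.\ \cite[Section 2]{GG}). For circle actions we will prove a more precise version in Section 3.

Suppose that $\W$ acts on a Euclidean vector bundle $\xi\to N$, freely on $\sph(\xi)$. Then $\W$ acts freely on $\sph(\xi\oplus V)$, and we obtain the $\G$-manifold
\[
M(N,\xi)=\sph(\xi\oplus V)/\W .
\]
Note that $\W\cong N_\G(\Hh)/\Hh$. This group is isomorphic to $\G$ for $\G=\Ss^1$ or $\SU(2)$, and is $\ZZ_2$ for $\G=\SO(m)$, $m\geq3$.

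\begin{lem}\label{L:cut}
Let $\G\neq\SU(3)$ and let $M=D(F)\cup D(N')$ as above. Put $N=(N')^\Hh$, and let $\xi$ be the restriction to $N$ of the normal bundle of $N'$. Then $M$ is $(\G\times\K)$-equivariantly diffeomorphic to $M(N,\xi)$.
\end{lem}

\begin{proof}
We have $\sph(\xi\oplus V)=D(\xi)\times\sph(V)\cup\sph(\xi)\times D(V)$. If $E=\partial D(F)$, then $D(F)=E^\Hh\times_\W D(V)$. So it suffices to show that the natural map $D(\xi)\times_\W\G/\Hh\to D(N')$ is a diffeomorphism. This is clear if $\Hh=1$.

Let $\G=\SO(m)$, $m\geq3$. All orbits outside $F\cup N'$ are principal. Suppose that $p\in N'$ is a fixed point, with normal space $\nu$. Then $\sph(\nu)$ is doubly covered by $\sph(\nu^\Hh)\times\sph^{m-1}$, which forces $\nu\cong V$. Since $(v,w)\in T_pN'\oplus\nu$ is principal whenever $w\neq0$, every conjugate of $\Hh$ fixes $T_pN'$, and hence so does $\G$. Thus $p\in F$, a contradiction. All orbits in $D(N')$ are therefore $\sph^{m-1}$ or $\RP^{m-1}$. In each of them the $\Hh$-fixed points form one $\W$-orbit, and $\Hh$ acts trivially on the slices at these points. The slice theorem gives the claim.
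\end{proof}

\subsection{Geometry of the orbit space}
A geodesic is \emph{horizontal} if it is perpendicular to one, and hence to every, orbit it meets. Shortest geodesics between closed invariant sets are horizontal. By Kleiner's Isotropy Lemma (cf.\ \cite[Section 2]{GG}), the isotropy group of an interior point of such a geodesic fixes all of it. Conversely, a horizontal geodesic is piecewise a shortest connection between orbits.

The distance $\delta$ to a closed set is locally semiconcave away from that set. Its directional derivative is
\begin{equation}\label{E:first}
d\delta_x(v)=\min_u\bigl(-\langle u,v\rangle\bigr),
\end{equation}
where $u$ runs over the initial directions of shortest geodesics to the set. By semiconcavity, if $\delta$ is positive and piecewise concave along a geodesic, then it is concave along it. Now $F$ is a union of boundary components of the nonnegatively curved Alexandrov space $M/\G$, so $\dist(\cdot,F)$ is concave on $M/\G$ \cite{Pe,GS}. It is therefore concave along every horizontal geodesic in $M\setminus F$.

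We will also use the fact that Riemannian focal points are bifurcation points.

\begin{thm}[Piccione, Portaluri, Tausk \cite{PPT}]\label{T:bif}
Let a geodesic $\gamma$ of a Riemannian manifold leave a submanifold $Q$ perpendicularly at time $a$, and let $b>a$ be a focal time. Then there are geodesics $\gamma_j\neq\gamma$, leaving $Q$ perpendicularly at time $a$, and times $t_j\to b$, such that $\gamma_j'(a)\to\gamma'(a)$ and $\gamma_j(t_j)=\gamma(t_j)$.
\end{thm}

\subsection{Equivariant vector bundles}
An equivariant Euclidean vector bundle over $Z$ is a \emph{product} if it is equivariantly isomorphic to $Z\times U$ for an orthogonal representation $U$. By polar decomposition, the isomorphism may be taken to be isometric.

\begin{lem}\label{L:rank2}
Let a compact Lie group act on a simply-connected manifold $Z$ with $H^2(Z;\RR)=0$. Then every equivariant Euclidean bundle of rank at most two over $Z$ is a product.
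\end{lem}

\begin{proof}
Choose an invariant metric connection. In rank one it is flat. In rank two its curvature is a closed invariant $2$-form with values in the flat trivial line bundle of skew endomorphisms. It has a primitive, which is invariant after averaging. Subtracting the primitive gives an invariant flat connection. Let $U$ be the space of parallel sections.
\end{proof}

Every isometry of $\sph^2=\CP^1$ is induced by a unitary or antiunitary map of $\CC^2$. Hence an orthogonal action of a compact Lie group $\Lambda$ on $\sph^2$ lifts, through the Hopf map, to an orthogonal action on $\sph^3$ of an extension $\Lambda'$ of $\Lambda$ by the Hopf circle.

\begin{lem}\label{L:S2}
The pullback to $\sph^3$ of any $\Lambda$-equivariant Euclidean bundle $\eta\to\sph^2$ is a $\Lambda'$-equivariant product.
\end{lem}

\begin{proof}
An invariant metric connection makes $E=\eta\otimes\CC$ a holomorphic bundle, and the bilinear extension $\beta$ of the metric is holomorphic. Extend the action to $E$ linearly for elements that preserve the orientation of $\sph^2$, and antilinearly for the others. Then $\Lambda$ takes holomorphic sections to holomorphic sections. By \cite{Gr}, $E$ is a sum of line bundles. The sum $E_j$ of those of degree at least $j$ does not depend on the splitting, so it is invariant.

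Comparing degrees shows that $E_1$ is $\beta$-isotropic, with annihilator $E_0$. Taking real parts therefore embeds $E_1$ in $\eta$, with orthogonal complement $\eta_0=\eta\cap E_0$. As real equivariant bundles,
\[
\eta\cong\eta_0\oplus\bigoplus_{j\geq1}E_j/E_{j+1},\qquad E_j/E_{j+1}=\mathcal O(j)\otimes U_j,
\]
where $U_j$ is the space of holomorphic homomorphisms $\mathcal O(j)\to E_j/E_{j+1}$. The pullback of $\mathcal O(j)$ to $\sph^3$ has a tautological invariant nowhere zero section. So each $E_j/E_{j+1}$ pulls back to a product.

Finally, $\eta_0$ embeds in $E_0/E_1=\sph^2\times U_0$ as a maximal positive definite subbundle for the constant nondegenerate form $\operatorname{Re}\beta$. As $\Lambda$ is compact, there is an invariant splitting $U_0=U_0^+\oplus U_0^-$ into positive and negative definite subspaces. Projection along $U_0^-$ identifies $\eta_0$ with $\sph^2\times U_0^+$.
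\end{proof}

\section{Fixed-point homogeneous circle actions in any dimension}

In this section $\G=\Ss^1$, with Killing field $\kappa$. An invariant subset of $M\setminus F$ is \emph{horizontally convex} if it contains every horizontal geodesic segment in $M\setminus F$ whose endpoints it contains. This notion and the plan of the soul construction below come from \cite{Sp2}. Our curvature argument needs the final submanifold to be horizontally convex, so we carry out the construction in full.

\subsection{Convex functions near a fixed point}

\begin{lem}\label{L:cone}
Let $\Ss^1$ act isometrically on a Riemannian manifold $L$. Let $\psi\geq0$ be a continuous invariant function which is convex along horizontal geodesics and vanishes at all fixed points. Then, near each fixed point $p$, the set $\psi^{-1}(0)$ is the image under $\exp_p$ of a linear subspace.
\end{lem}

\begin{proof}
Let $A$ be the generator of the action on $T_pL=V_0\oplus V_1$, where $V_0=\ker A$ and $V_1=V_0^\perp$. Fix a small $r_0>0$ and put
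\[
D(r,\delta)=\{X\in T_pL: r|X|\leq r_0,\ \psi(\exp_p rX)\leq\delta\}.
\]
In the coordinates $X\mapsto\exp_p rX$, the metrics $g_r=r^{-2}g$ converge smoothly to the Euclidean metric as $r\to0$. Let $\mathcal D$ be the family of all pointed Hausdorff limits of sequences $D(r_i,\delta_i)$ with $r_i\to0$ and $\delta_i\geq0$. It contains $T_pL$ and is closed under dilations and limits. Each $D\in\mathcal D$ is closed and invariant, contains $V_0$, and has two further properties.
\begin{itemize}
\item[(a)] If $X\in D$ and $Y\in V_0$, then $[X,Y]\subset D$. Hence $D$ is star-shaped and $D+V_0=D$.
\item[(b)] If $X,Y\in D$, $\langle AX,Y\rangle=0$ and $\langle AX,AY\rangle\neq0$, then $[X,Y]\subset D$.
\end{itemize}
Property (a) holds because geodesics issuing from fixed points are horizontal. In (b), the function $\theta\mapsto|X-e^{\theta A}Y|^2$ has a nondegenerate critical point at $0$. Choose $X_i\to X$ and $Y_i\to Y$ in $D(r_i,\delta_i)$. The corresponding functions for $g_{r_i}$ have critical points $\theta_i\to0$. The geodesic from $X_i$ to $e^{\theta_iA}Y_i$ is then horizontal, so it lies in $D(r_i,\delta_i)$, and (b) follows.

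Let $\Pi=\lim D(r_i,\delta_i)$ have least dimension among the members of $\mathcal D$ that are linear subspaces. The sets $D(r,0)$ increase as $r$ decreases, so they all lie in $\Pi$. If $\Pi=V_0$ we are done. Otherwise put
\[
\Sigma=\{X_0+X_1\in\Pi: X_j\in V_j,\ |X_0|\leq\tfrac12,\ |X_1|=\tfrac12\},
\]
and let $h(D)$ be the maximum of $\dist(\cdot,D)$ on the unit ball of $\Pi$.

\smallskip
\noindent\emph{Step 1. There is $\varepsilon>0$ with the following property. If $D\subset\Pi$ belongs to $\mathcal D$, or is $D(r,0)$ with $r\leq\varepsilon$, and if $h(D)\leq\varepsilon$, then $\Sigma\subset D$.}

Otherwise take counterexamples $D_j$ with $\varepsilon_j\to0$, and points $Y_j\in\Sigma\setminus D_j$. Let $X_j\in D_j$ be nearest to $Y_j$, in the Euclidean metric or in $g_r$ as appropriate. The direction $u_j$ from $X_j$ to $Y_j$ is horizontal. We may assume that $X_j\to X\in\Sigma$ and $u_j\to u\in\Pi$, so $\langle AX,u\rangle=0$. Fix $c>0$ so small that $|X+cu|<1$ and $\langle AX,A(X+cu)\rangle>0$. Choose $X_j'\in D_j$ converging to $X+cu$. As in the proof of (b), after rotating $X_j'$ by an angle tending to $0$, the geodesic from $X_j$ to $X_j'$ is horizontal and lies in $D_j$. Its initial direction tends to $u$. For large $j$ it therefore contains points closer to $Y_j$ than $X_j$ is, a contradiction.

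\smallskip
\noindent\emph{Step 2. We have $h(D(r_i,0))\leq\varepsilon$ for large $i$.}

The compact set $D(r,\delta)$ depends continuously on $\delta$. Continuity from the right is clear. Continuity from the left follows from $sD(r,\delta)\subset D(r,s\delta)$ for $0\leq s\leq1$. So if Step 2 fails, then along a subsequence there are $\delta_i'\leq\delta_i$ with $h(D(r_i,\delta_i'))=\varepsilon$. A limit $D\in\mathcal D$ of these sets is a proper subset of $\Pi$, and it contains $\Sigma$ by Step 1. The cone $D_\infty=\bigcap_{t>0}tD$ also belongs to $\mathcal D$. We show that it is a linear subspace, which contradicts the choice of $\Pi$.

Let $\Pi'$ be the span of $D_\infty\cap V_1$. It suffices to show that $\Pi'\subset D$, and we may assume $\Pi'\neq0$. Orbits in $V_1$ have mean zero. Hence there is $0<\sigma<1$ such that, for each nonzero $Y\in\Pi'$, the maximum of $\langle X,Y\rangle$ over unit vectors $X\in D_\infty\cap V_1$ is at least $\sigma|Y|$. A maximizing $X$ satisfies $\langle AX,Y\rangle=0$.

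Suppose that $D$ contains the open ball of radius $R$ in $\Pi'$; by (a), this holds for $R=\frac12$. Let $0<|Y|<R/\sqrt{1-\sigma^2}$ and let $X$ be as above. For $t$ near $\langle X,Y\rangle$, the point $Y'=Y-tX$ has norm less than $R$, so it lies in $D$. We can choose such a $t>0$ with $\langle AX,AY'\rangle\neq0$. By (b), $D$ contains $[Y',sX]$ for all $s>0$. Letting $s\to\infty$ shows that it contains $Y'+tX=Y$. Thus $R$ can be replaced by $R/\sqrt{1-\sigma^2}$, and iteration gives $\Pi'\subset D$.

\smallskip
By Steps 1 and 2, $\Sigma\subset D(r,0)\subset\Pi$ for arbitrarily small $r$. For $q\in V_0$ near $0$, the $g_r$-geodesics from $q$ to $\Sigma$ lie in $D(r,0)$, so their initial directions lie in $\Pi$. Since $g_r$ is almost Euclidean, these directions include all directions in $\Pi\cap V_1$. Hence $D(r,0)$ contains the image of $(q,v)\mapsto\exp_qv$ for small $q\in V_0$ and $v\in\Pi\cap V_1$. This image is a submanifold of $\Pi$ of full dimension, so it is a neighborhood of $0$ in $\Pi$.
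\end{proof}

\subsection{A horizontally convex soul}

\begin{prop}\label{P:soul}
There is a closed, horizontally convex, $(\Ss^1\times\K)$-invariant submanifold $N\subset M\setminus F$ whose horizontal geodesics are geodesics of $M$, and such that $M=D(F)\cup D(N)$ equivariantly.
\end{prop}

\begin{proof}
Let $\Phi$ be the compact set of fixed points outside $F$. Away from $F\cup\Phi$, the local quotients by the flow of $\kappa$ are nonnegatively curved Riemannian manifolds. Their geodesics are the projections of horizontal geodesics, so a closed horizontally convex set projects to a locally convex set. We use three results of Cheeger and Gromoll \cite[1.6, 1.7, 1.10]{CG} on such a set:
\begin{itemize}
\item it is a topological manifold with boundary, with smooth totally geodesic interior;
\item at a boundary point, the directions into the interior lie in an open half-space;
\item the distance to its boundary is concave.
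\end{itemize}
Their proofs take place near one point or near one shortest geodesic to the boundary, so they apply in the local quotients.

We construct horizontally convex sets $M\setminus F=C_0\supset C_1\supset\cdots$. For $i\geq1$, the set $C_i$ will be a compact manifold with boundary. Its interior $L_i$ will be smooth and contain $\Phi$, and the horizontal geodesics of $L_i$ will be geodesics of $M$. Put $L_0=C_0$ and $\delta_0=\dist(\cdot,F)$. If $i\geq1$ and $\partial C_i\neq\emptyset$, put $\delta_i=\dist(\cdot,\partial C_i)$. Let $C_{i+1}$ be the set where $\delta_i|_{C_i}$ is maximal.

For $i\geq1$, shortest geodesics from $C_i\setminus\Phi$ to $\partial C_i$ contain no fixed points and lie in $C_i$. So $\delta_i$ is concave along the horizontal geodesics in $C_i$ that avoid $\Phi$. By semiconcavity it is also concave along those that meet $\Phi$ at isolated times. The same holds for $i=0$ by Subsection 2.2. All remaining horizontal geodesics lie in $\Phi$.

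We claim that $\Phi\subset C_{i+1}$. Let $q$ minimize $\delta_i$ on $\Phi$, and suppose $q\notin C_{i+1}$. Since $C_i\setminus\Phi$ is dense in $C_i$, it contains a point $x$ with $\delta_i(x)>\delta_i(q)$. By concavity, the direction $v$ of a shortest geodesic from $q$ to $x$ satisfies $d\delta_i(v)>0$. The function \eqref{E:first} on $T_qM$ is concave and invariant. Hence the average $v_0\in T_q\Phi$ of the orbit of $v$ satisfies $d\delta_i(v_0)>0$, and then $d\delta_i(-v_0)<0$. This contradicts the choice of $q$.

So $\delta_i$ is concave along all horizontal geodesics in $C_i$, and $C_{i+1}$ is horizontally convex. Away from $\Phi$ it has the required structure by \cite{CG}. At $\Phi$ it has the required structure by Lemma~\ref{L:cone}, applied to $L_i$ and $\psi=\max_{C_i}\delta_i-\delta_i$. The dimension drops at each step, so we reach a set $N=C_j$ without boundary. The construction involves no choices, so $N$ is $\K$-invariant.

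Let $x\in C_i\setminus C_{i+1}$ with $i<j$. Every shortest geodesic from $x$ to $N$ lies in $C_i$, and $\delta_i$ has positive initial derivative along it. The directions of these geodesics thus lie in an open half-space, by \eqref{E:first} if $x\in L_i$, and by \cite{CG} if $x\in\partial C_i$. Hence $\dist(\cdot,N)$ has no critical points outside $F\cup N$. Near $F$, the half-space is the one defined by $\nabla\delta_0$. A partition of unity and averaging give an invariant gradient-like vector field which is radial near $F$ and near $N$. Its flow yields the decomposition.
\end{proof}

\subsection{Proof of Theorem A}
Take $N$ from Proposition~\ref{P:soul}. The circle acts freely on $\sph(\xi)\cong\partial D(F)$, and Lemma~\ref{L:cut} gives (1).

If the action on $N$ is trivial, then $N$ is totally geodesic and (2) is clear. Otherwise let $\gamma:\RR\to N$ be a horizontal unit speed geodesic along which $\kappa$ does not vanish identically. The zeros of $\kappa$ along $\gamma$ are isolated; call all other times \emph{regular}. Put $S=\II(\gamma',\cdot)$, and define an operator on $\gamma^*\xi$ by
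\[
\mathcal R\,Y=(R(Y,\gamma')\gamma')^\perp+3SS^*Y .
\]
Both summands are positive semidefinite. We will show that $\mathcal R=0$.

Suppose not. Multiplying a suitable parallel section of $\gamma^*\xi$ by a slowly varying cutoff function shows that the equation
\begin{equation}\label{E:trans}
(\nabla^\perp)^2Y+\mathcal R\,Y=0
\end{equation}
has an indefinite index form on some interval $[a_0,b_0]$. Thus each $a\leq a_0$ has a first conjugate time $b(a)>a$. By strict domain monotonicity of the first Dirichlet eigenvalue, $b(a)$ is strictly increasing. We can therefore choose $a$ so that $a$ and $b=b(a)$ are both regular. Let $Y_0\neq0$ solve \eqref{E:trans} with $Y_0(a)=Y_0(b)=0$.

For regular $t$, let $\mathcal L_t$ be the space of Jacobi fields of $N$ arising from variations of $\gamma$ by unit speed geodesics of $N$ that are normal to the orbit of $\gamma(t)$ at time $t$. Its elements are the Jacobi fields $I\perp\gamma'$ with $I(t)\in\RR\kappa$ and $\langle I',\kappa\rangle=\langle I,\kappa'\rangle$. A regular time $s\neq t$ is focal in $N$ for this orbit exactly when $\mathcal L_s\cap\mathcal L_t\neq\RR\kappa$. This condition is symmetric in $s$ and $t$, and focal times are isolated. So there is a regular $a'<a$ for which neither $a$ nor $b$ is focal. Write $\mathcal L=\mathcal L_{a'}$.

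At time $a$, the wave front in $N$ issuing from the orbit of $\gamma(a')$ gives a small hypersurface $Q\subset N$ through $\gamma(a)$. It is perpendicular to $\gamma$ and tangent to $\kappa$, and $b$ is \emph{not a focal time of $Q$ in $N$}. We claim that $b$ \emph{is a focal time of $Q$ in $M$}.

The elements of $\mathcal L$ come from horizontal geodesics, so they are Jacobi fields of $M$. Except at isolated times, their values span $TN\cap\gamma'^\perp$. Let $J$ be the Jacobi field of $M$ with $J(a)=0$ and $J'(a)=\nabla^\perp Y_0(a)$. Then $\langle J',I\rangle=\langle J,I'\rangle$ for all $I\in\mathcal L$. It follows that $Y=J^\perp$ solves \eqref{E:trans}. This is Wilking's transversal Jacobi equation \cite{Wi}, and we recall the computation. At a generic time $t$, subtract an element of $\mathcal L$ so that $J^\top(t)=0$. At that time $(J')^\top=S^*Y$ and $(Y')^\top=-S^*Y$, so $((J^\top)')^\top=2S^*Y$. Differentiating $(J')^\perp=\nabla^\perp Y+SJ^\top$ gives
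\[
(J'')^\perp=(\nabla^\perp)^2Y+2SS^*Y+S(J')^\top=(\nabla^\perp)^2Y+3SS^*Y,
\]
which is \eqref{E:trans}. Hence $Y=Y_0$, and $J(b)$ lies in $TN\cap\gamma'^\perp$. Subtracting the element of $\mathcal L$ with the same value at $b$, we get a nonzero $Q$-Jacobi field of $M$ vanishing at $b$. This proves the claim.

Let $\gamma_j$ be the geodesics given by Theorem~\ref{T:bif}. They are horizontal, because $\kappa$ is tangent to $Q$. For large $j$, the segment $\gamma_j|_{[a,t_j]}$ avoids $F$ and has both endpoints in $N$. By horizontal convexity it lies in $N$. So the normal exponential map of $Q$ in $N$ is not injective near $(b-a)\gamma'(a)$. This is impossible, since $b$ is not focal in $N$.

Thus $\mathcal R=0$, and so $S=0$. This proves $\II(X,\cdot)=0$ for all horizontal $X$ not tangent to the fixed-point set, and continuity gives the rest. Every plane tangent to $N$ contains a nonzero horizontal vector, so the Gauss equation completes the proof of (2). \qed

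\section{Nonnegatively curved fixed-point homogeneous manifolds of dimension at most six}

\subsection{Spherical presentations}
A \emph{spherical presentation} of an action of a compact Lie group $\Lambda$ on $Y$ consists of:
\begin{itemize}
\item an isometric action of a compact Lie group $\Lambda'$ on a point or a product of unit spheres $Z$;
\item an epimorphism $\Lambda'\to\Lambda$ whose kernel acts freely on $Z$;
\item an equivariant diffeomorphism from $Z/\ker(\Lambda'\to\Lambda)$ to $Y$.
\end{itemize}
Presentations pull back along homomorphisms into $\Lambda$ by taking fiber products.

A presentation with $Z=\sph^3$ exists if $Y$ is covered by $\sph^2$, by uniformization and the Hopf lift. It also exists if $Y$ is a closed $3$-manifold with finite fundamental group and an invariant nonnegatively curved metric. Indeed, the normalized Ricci flow preserves isometries and converges to a round metric \cite{Ha1,Ha2}, and we let $\Lambda'$ be the group of lifts to the universal cover.

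Call $M$ \emph{$\K$-linear} if the $\K$-action has a presentation on some $Z\times\sph(U\oplus V)$, with $\Lambda'$ acting through $\Isom(Z)\times\mathsf O(U)\times\W$ and the $\G$-action induced from $V$.

\begin{lem}\label{L:crit}
Let $\G\times\Lambda$ act on a Euclidean bundle $\eta\to Y$, where $\G$ acts trivially on $Y$ and the fibers are isomorphic to $\RR^k\oplus V$, $k\geq1$. Let $\A$ be a closed normal subgroup of $\Lambda$ acting freely on $\sph(\eta)$, with $\Lambda/\A=\K$, and let $M=\sph(\eta)/\A$.
\begin{itemize}
\item[(1)] If $M$ is simply-connected, so is the Borel construction $Y\times_\A E\A$.
\item[(2)] If $Y$ has a spherical presentation on which $\eta$ pulls back to a $(\G\times\Lambda')$-equivariant product, then $M$ is $\K$-linear. This is always so when $Y$ is a point or is covered by $\sph^2$.
\end{itemize}
\end{lem}

\begin{proof}
Up to homotopy, $M$ fibers over $Y\times_\A E\A$ with fiber a sphere of dimension at least two. This gives (1). In (2), the pullback is $Z\times U'$. Since $\Lambda'$ commutes with $\G$, it preserves the splitting $U'=(U')^\G\oplus V$ and acts on $V$ through $\W$. The kernel of $\Lambda'\to\K$ acts freely on $Z\times\sph(U')$ with quotient $M$. The last assertion follows from Lemma~\ref{L:S2}.
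\end{proof}

\begin{prop}\label{P:lin}
Let $M$ be simply-connected of dimension $n\leq6$, with $\G\neq\SU(3)$. If $n=6$, assume that $\K$ is finite and acts freely. Then $M$ is $\K$-linear, unless $n=6$, $\G=\Ss^1$ and the bundle $\xi$ of Theorem A has rank one.
\end{prop}

\begin{proof}
Write $M=M(N,\xi)$ by Lemma~\ref{L:cut}, taking $N$ from Section 3 if $\G=\Ss^1$. Let $k$ be the rank of $\xi$. By Lemma~\ref{L:crit}(1), $N\times_\W E\W$ is simply-connected. Hence $\xi$ has a $\W$-invariant orientation. Moreover:
\begin{itemize}
\item if $\W=\ZZ_2$, then $N$ has two components, which $\W$ interchanges;
\item if $\W=\Ss^1$, then $N$ is connected and the orbit loop generates $\pi_1(N)$;
\item if $\W=\SU(2)$, then $N$ is simply-connected.
\end{itemize}

\smallskip
\noindent\emph{Case 1: $\W$ acts freely on $N$.}
Then $M=\sph(\eta_1\oplus\eta_2)$, where $\eta_1=\xi/\W$ and $\eta_2=N\times_\W V$. The base $Y=N/\W$ is simply-connected, of dimension $n+1-k-\dim V$. If $\dim Y\leq2$, then Lemma~\ref{L:crit} applies with $\A=1$. If $\dim Y=4$, we are in the excluded case.

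Let $\dim Y=3$. Either $\G=\Ss^1$ and $k\leq2$, or $\G=\SO(3)$ and $k=1$. In the first case $Y$ is nonnegatively curved by Theorem A and O'Neill's formula. In the second, $F=\sph(\xi)/\W$ is disconnected, so $Y$ is isometric to a component of $F$ by Theorem~\ref{T:Sp}. In both cases $Y$ has a presentation on $\sph^3$. The bundles $\eta_1$ and $\eta_2$ pull back to products by Lemma~\ref{L:rank2}; when $\W=\ZZ_2$, apply it to the line bundle whose tensor product with $V$ is $\eta_2$.

\smallskip
If the action on $N$ is not free, then $\W\neq\ZZ_2$. Also $k$ is even, since a nontrivial isotropy group acts on $\sph^{k-1}$ freely and preserves the orientation. Two cases remain.

\smallskip
\noindent\emph{Case 2: $\G=\Ss^1$ and the action on $N$ is not free.}
The generator of $\pi_1(N)$ is trivial or a proper power, so $\pi_1(N)$ is finite. We apply Lemma~\ref{L:crit} with $Y=N$, $\Lambda=\W\times\K$ and $\eta=\xi\oplus V$. Here $\dim N=n-k\leq4$, and there is nothing more to check if $\dim N\leq2$. Otherwise $k=2$. By Lemma~\ref{L:rank2}, it then suffices to present $N$ on a product of spheres of dimensions at least three.

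By Theorem A, $N$ is nonnegatively curved. If $\dim N=3$, it is therefore presented on $\sph^3$. If $\dim N=4$, then $\chi(N)>0$, so the circle has a fixed point and $N$ is simply-connected. In this case $n=6$, so $\K$ is finite and acts freely on $N\subset M$. Theorem C supplies the presentation. (The proof of Theorem C uses the present proposition only for $n=4$.)

\smallskip
\noindent\emph{Case 3: $\G=\SU(2)$ and the action on $N$ is not free.}
If $k\geq4$, then $N$ is a point or $\sph^2$, and Lemma~\ref{L:crit} applies. If $k=2$, we use the rotation of the fibers of $\xi$, as was done for circle actions in \cite{GGS}. This $\SO(2)$-action on $E=\sph(\xi)$ commutes with $\W$ and is normalized by $\K$. Therefore
\[
M=\bigl(E\times\sph(\RR^2\oplus V)\bigr)/(\SO(2)\times\W)=\sph\bigl(\RR^2\oplus(E\times_\W V)\bigr)/\SO(2).
\]
The last bundle has base $E/\W=F$, of dimension $n-4\leq2$. By Lemma~\ref{L:crit}(1), $F$ is connected and the $\SO(2)$-orbit loop generates $\pi_1(F)$. If $F$ is a circle, then $\SO(2)$ acts on it freely and transitively, and dividing by it leaves a bundle over a point. Otherwise $F$ is a point or is covered by $\sph^2$, and we take $\Lambda=\SO(2)\rtimes\K$. Either way, Lemma~\ref{L:crit}(2) applies.
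\end{proof}

\subsection{Proof of Theorem B}
A linear model has an invariant nonnegatively curved metric by O'Neill's formula. So does a manifold in (2): a real line bundle is flat, so $\sph(\xi\oplus\CC)$ has an invariant metric which is locally the product of the base with $\sph^2$.

Conversely, let $M$ be nonnegatively curved. If $\G=\SU(3)$, the action has cohomogeneity one. Then $M$ is $\sph^6$, $\RP^6$ or $\CP^3$ with a linear action \cite{GS} (cf.\ \cite[Subsection 2.4]{GG}), and these are linear models.

Otherwise, split the universal cover isometrically as $\overline M\times\RR^l$, with $\overline M$ compact \cite{CG}. Since $\G$ is connected and has a fixed point, its action lifts to one which has a fixed point and commutes with the deck group $\Gamma$. Isometries respect the splitting. The fixed set of $\G$ in $\RR^l$ is a nonempty affine subspace invariant under a cocompact group, so it is all of $\RR^l$. Thus $\G$ acts only on $\overline M$, and it is fixed-point homogeneous there.

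Let $\K$ be the closure of the image of $\Gamma$ in $\Isom(\overline M)$. If $\dim\overline M=6$, then $l=0$ and $\K=\Gamma$ is finite and acts freely. So Proposition~\ref{P:lin} applies to $\overline M$. In the excluded case, $M=M(N/\Gamma,\xi/\Gamma)$ belongs to family (2) by Theorem A. In all other cases $\overline M$ is $\K$-linear. Then the fiber product $\Lambda=\Gamma\times_\K\Lambda'$ acts freely and properly on $\RR^l\times Z\times\sph(U\oplus V)$, with quotient $M$. Hence $M$ is a linear model. \qed

\begin{rem}
The same proof shows that $M$ is a linear model, whatever its dimension, provided $\dim\overline M\leq5$.
\end{rem}

\begin{proof}[Proof of Corollary~\ref{C:sc}]
Follow the proof of Proposition~\ref{P:lin} with $\K=1$. Case 1 presents $M$ on $\sph^n$, $\sph^3\times\sph^{n-2}$ or $\sph^3\times\sph^{n-3}$. Case 2 gives $\sph^3\times\sph^3$ when $n=5$. When $n=6$ it gives $\sph^7$, $\sph^3\times\sph^5$, or $Z\times\sph^3$ with $Z$ as in Theorem C. Case 3 with $k=2$ gives $\sph^5$ or $\sph^3\times\sph^5$.

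In Case 3 with $k\geq4$, a fixed point would make $N$ a fixed component of codimension four, contrary to $N\cap F=\emptyset$. So $N=\sph^2$ is a single orbit, and $M=\sph(\xi_p\oplus V)/\W_p=\sph^7/\Ss^1$.

In every case the group by which we divide has abelian Lie algebra. It is connected because $\pi_1(M)=1$, so it is a torus.
\end{proof}

\subsection{Examples}\label{S:ex}

\begin{example}
Let $N$ be any closed nonnegatively curved manifold with an isometric circle action. Then $(N\times\sph^3)/\Ss^1$, formed with the Hopf action on $\sph^3$, is nonnegatively curved and fixed-point homogeneous. Thus every action in Theorem C contributes to Theorem B. In dimension seven one meets in this way all nonnegatively curved $5$-manifolds with circle symmetry, for which we know of no classification.
\end{example}

\begin{example}
Not every $M(N,\xi)$ with nonnegatively curved $N$ has an invariant nonnegatively curved metric. Let $\xi$ be a nontrivial complex line bundle over a flat $2$-torus, with the scalar circle action. Then $M(N,\xi)$ has two fixed components of codimension two. For a nonnegatively curved invariant metric, the submanifold of Theorem A would be a hypersurface diffeomorphic to $\sph(\xi)$. But this nilmanifold has no nonnegatively curved metric.
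\end{example}

\section{Circle actions on nonnegatively curved $4$-manifolds with finite fundamental group}

Let $N$ and $\Gamma$ be as in Theorem C. Since presentations pull back, we may assume that the circle acts effectively.

Suppose first that there is a fixed surface. For $n=4$ and $\G=\Ss^1$, the proof of Proposition~\ref{P:lin} presents the $(\Ss^1\times\Gamma)$-action on $\sph^4$, $\sph^3\times\sph^2$, $\sph^5$ or $\sph^3\times\sph^3$. The Hopf lift replaces $\sph^2$ by $\sph^3$. The group by which we divide is connected, since $\pi_1(N)=1$, and has dimension at most two. So it is a torus, and Theorem C holds.

From now on the fixed points are isolated. By \cite{GW}, their number $\chi$ is $2$, $3$ or $4$, the space $N^*=N/\Ss^1$ is a $3$-sphere, and the action extends to a smooth $\T^2$-action. If $\Gamma=1$, Theorem C follows from \cite{GW,GK}. So let $\Gamma\neq1$. Since $\CP^2$ has the fixed-point property, $\chi$ is $2$ or $4$. As $\Gamma$ permutes the fixed points freely, it is $\ZZ_2$, $\ZZ_2^2$ or $\ZZ_4$.

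Grove and Wilking obtain their torus by rotating $N^*$ about an unknotted circle that contains the singular set. We show that this can be done compatibly with $\Gamma$.

\subsection{An invariant unknot}
By \cite{OR}, an effective $\T^2$-action on $N$ is locally standard, and its orbit space is a polygon with $\chi$ sides. Therefore the set $\mathcal S\subset N^*$ of non-principal circle orbits lies on an unknotted circle. The fixed points, which we call \emph{vertices}, cut this circle into $\chi$ arcs. The set $\mathcal S$ consists of the vertices and some of the arcs.

\begin{lem}\label{L:knot}
There is a $\Gamma$-invariant unknotted circle $c\supset\mathcal S$ in $N^*$ whose arcs lift to smooth $2$-spheres $S_1,\dots,S_\chi\subset N$ meeting transversally at the fixed points.
\end{lem}

\begin{proof}
If $\mathcal S$ is a circle, take $c=\mathcal S$. Otherwise its components are points and arcs. The stabilizer of a component acts freely on its vertices, so it is trivial or is generated by an involution reversing the arc.

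If $\Gamma=\ZZ_4=\langle\sigma\rangle$, all these stabilizers are trivial. Otherwise $\mathcal S$ would consist of two arcs with isotropy $\ZZ_m$, $m\geq2$, lifting to disjoint spheres $S$ and $\sigma S$. The normal weights at both poles of $S$ would be $\pm1$, so $|S\cdot S|\leq2/m\leq1$. On the other hand, $S\cdot S$ is twice the normal Euler number of $S/\sigma^2$ in the oriented manifold $N/\sigma^2$. Hence $S\cdot S=0=S\cdot\sigma S$. The class $[S]$ is nonzero, since $S$ meets an adjacent sphere of the torus action once. As $b_2(N)=2$, it follows that $\sigma_*[S]=\pm[S]$ and $\sigma^2_*[S]=[S]$. But $\sigma^2$ acts freely on $S$, so it reverses its orientation, a contradiction.

Remove from $N^*$ an invariant family of disjoint open balls which are regular neighborhoods of the components of $\mathcal S$. Cap off the remaining smooth manifold equivariantly with standard balls $B_j$. This gives an effective smooth $\Gamma$-action on $\sph^3$, which we may take to be orthogonal by \cite{DL}. We may take the $B_j$ to be small and round, and we may move their centers equivariantly within their orbit type strata.

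The centers can be placed on an invariant great circle on which $\Gamma$ acts effectively. Such a circle exists, because every faithful representation of $\Gamma$ on $\RR^4$ contains a faithful plane. Centers with trivial stabilizer can be moved onto any such circle, since the principal stratum of $\sph^3/\Gamma$ is connected. Suppose that some center has stabilizer $\langle\tau\rangle\neq1$.
\begin{itemize}
\item If $\Gamma=\langle\tau\rangle$, there are at most two such centers. Move them within the fixed sphere of $\tau$ into a pair $\{\pm e\}$.
\item If $\Gamma=\ZZ_2^2$, there are exactly two centers, forming one orbit. Move them to $\pm e$, where $\Gamma$ acts on $\RR e$ by the nontrivial character with kernel $\langle\tau\rangle$.
\end{itemize}
In both cases use the circle through $e$ and a common eigenvector $e'$ of $\Gamma$ with $\tau e'=-e'$.

In $N^*$, prolong each component of $\mathcal S$ equivariantly to an unknotted arc across its ball. At each end vertex we do this along a coordinate axis of the isotropy representation $\CC^2$. The two endpoints lie in the free part of the action of the stabilizer on the boundary sphere. So an equivariant isotopy in a collar matches them with the two points where the great circle meets that sphere. The resulting circle $c$ is invariant and lifts as required. It is unknotted, since we have only exchanged trivial ball--arc pairs.
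\end{proof}

\subsection{A torus normalized by $\Gamma$}

\begin{lem}\label{L:torus}
The circle action extends to a smooth $\T^2$-action normalized by $\Gamma$.
\end{lem}

\begin{proof}
Choose an $(\Ss^1\times\Gamma)$-invariant metric which is flat near the fixed points, with the $S_i$ as orthogonal coordinate planes there. Let $\zeta_i$ generate the rotation of a thin tube about $S_i$. It commutes with the generator $\kappa$ of the circle action. Near a vertex, the two rotations induce the same action of $\T^2/\Ss^1$ on $N^*$. So constant multiples $c_i\zeta_i$ project to the generator $\zeta$ of a circle action near $c$. This action is free off $c$, its orbits are meridians, and $\gamma_*\zeta=\pm\zeta$ for $\gamma\in\Gamma$.

We first extend $\zeta$ over $N^*$. Replace a smaller invariant tube about $c$ by the disk bundle associated with the circle action on its boundary. We get a smooth $3$-sphere with a $\Gamma$-action and an invariant unknot, near which $\zeta$ rotates a tubular neighborhood. The double branched cover along the unknot is again $\sph^3$. By \cite{DL}, we may assume that the finite group of lifts of $\Gamma$ acts orthogonally on it. The branch locus is then an invariant great circle. The group of rotations about it is normalized by the lifts and contains the covering involution. By uniqueness of equivariant tubular neighborhoods, we may assume that it agrees with the lifted rotation on the given tube. Passing back to $N^*$, we extend $\zeta$ to the generator of a free circle action on $N^*\setminus c$, still with $\gamma_*\zeta=\pm\zeta$.

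Next, lift $\zeta$ to an $\Ss^1$-invariant vector field $\tilde\zeta$ on $N$. To do so, patch the fields $c_i\zeta_i$ with any invariant lift over $N^*\setminus c$, using cutoff functions invariant under the local rotations. Near $S_i$ we then have $\tilde\zeta=c_i\zeta_i+f_i\kappa$, with $f_i$ invariant under $\zeta_i$ and $\kappa$. After averaging with signs, $\gamma_*\tilde\zeta=\pm\tilde\zeta$.

Normalize $\zeta$ and $\kappa$ to have period one. The time-one map of $\tilde\zeta$ moves each point $x$ along its circle orbit by some $\varphi(x)\in\RR/\ZZ$. The local formula shows that $\varphi$ is smooth across the $S_i$. Since $N$ is simply-connected, $\varphi$ lifts to a real function, which is invariant under $\kappa$ and $\tilde\zeta$. The field $\tilde\zeta-\varphi\kappa$ commutes with $\kappa$ and has period one. For $\gamma\in\Gamma$ we have $\varphi\circ\gamma^{-1}=\pm\varphi+\text{const}$, with the same sign as in $\gamma_*\tilde\zeta=\pm\tilde\zeta$. Hence $\Gamma$ normalizes the torus generated by $\kappa$ and $\tilde\zeta-\varphi\kappa$.
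\end{proof}

\subsection{Proof of Theorem C}
It remains to present the action of $\T^2\rtimes\Gamma$ given by Lemma~\ref{L:torus}, where we may assume that $\T^2$ is effective. We use an equivariant form of the moment-angle construction \cite{DJ}.

Let $Z\to N$ be the principal bundle, with structure group a torus $\T$ of rank $\chi-2$, whose Chern classes form a basis of $H^2(N;\ZZ)$. Then $Z$ is simply-connected and $H^2(Z;\RR)=0$. Give it a connection whose curvature is harmonic for an invariant metric. Since $N$ is simply-connected, each element of $\T^2\rtimes\Gamma$ has a connection-preserving lift, which acts on $\T$ through its action on $H_2(N;\ZZ)$ and is unique up to $\T$. These lifts form a compact extension $\Lambda'$ of $\T^2\rtimes\Gamma$ by $\T$. Its identity component $\T'$ is a torus of rank $\chi$.

Pull the normal bundle of $S_i$ back to a tubular neighborhood of $S_i$. Off $S_i$, the tautological section splits it as the sum of a trivial line and its orientation line. So it extends to a plane bundle over $N$, with a section that vanishes transversally and exactly along $S_i$. Both are equivariant under the stabilizer of $S_i$. By Lemma~\ref{L:rank2}, this bundle pulls back to a product $Z\times U_i$. Make these choices for one sphere in each $\Gamma$-orbit and transport them to the others. The sections then define a $\Lambda'$-equivariant map
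\[
s=(s_1,\dots,s_\chi):Z\longrightarrow U_1\oplus\dots\oplus U_\chi ,
\]
where $\Lambda'$ acts orthogonally and permutes the planes $U_i$.

Let $\T_i\subset\T'$ be the circle fixing the preimage of $S_i$. By transversality it acts on $U_i$ with weight $\pm1$. It acts trivially on $U_j$ for $j\neq i$, since $s_j$ does not vanish identically on that preimage. Hence $\T'=\prod\T_i$, and it acts as the standard torus $\prod\SO(U_i)$.

The polygon $\Delta=N/\T^2$ is a manifold with corners, whose smooth functions are the invariant smooth functions on $N$. Finite group actions on a polygon are standard. So $\Delta$ is $\Gamma$-equivariantly diffeomorphic to
\[
\{x_i\geq0,\ x_1+x_3=x_2+x_4=1\}\quad\text{or}\quad\{x_1,x_2\geq0,\ x_1+x_2+t^2=1\},
\]
according as $\chi=4$ or $2$. Here $x_i=0$ is the side corresponding to $S_i$, the group $\Gamma$ permutes the $x_i$, and in the second case its generator changes the sign of $t$. The function $|s_i|^2$ on $\Delta$ vanishes exactly on the $i$-th side, and to first order. After multiplying the $s_i$ by positive smooth functions, we may assume that $|s_i|^2=x_i$.

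Then $s$, respectively $(s,t)$, maps $Z$ equivariantly to
\[
\sph(U_1\oplus U_3)\times\sph(U_2\oplus U_4),\qquad\text{respectively}\qquad\sph(U_1\oplus U_2\oplus\RR).
\]
This map preserves $\T'$-isotropy groups and induces a diffeomorphism of the $\T'$-orbit spaces. So it is bijective, and it is a diffeomorphism on each orbit type stratum. By transversality, its differential is also an isomorphism in the directions normal to the strata. It is therefore a diffeomorphism, and it presents the action of $\T^2\rtimes\Gamma$ on $\sph^3\times\sph^3$ or $\sph^4$. Restricting to $\Ss^1\times\Gamma$ completes the proof. \qed

\end{document}
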